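# A short proof that periodic parallel chip-firing is nonclumpy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Scully and Zhang proved that in a periodic parallel chip-firing game no vertex both fires twice in a row and waits twice in a row. Their proof is computer-assisted. We give a self-contained half-page proof: colour each vertex by which of these two events comes next, and count the chips on one colour class. The same argument gives a stronger statement for games that need not be periodic. On a graph with $m$ edges, the vertices pass from waiting twice to firing twice at most $3m$ times in total.

## 1. Introduction

Let $G=(V,E)$ be a finite undirected graph, and let $d(v)$ be the degree of $v$. In the *parallel chip-firing game* [1], vertex $v$ holds $\sigma_t(v)\in\{0,1,2,\dots\}$ chips at time $t=0,1,2,\dots$. If $\sigma_t(v)\ge d(v)$, then $v$ *fires*, sending one chip to each neighbour, and we put $f_t(v)=1$. Otherwise $v$ *waits*, and $f_t(v)=0$. All vertices act simultaneously, so

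$$
\sigma_{t+1}(v)-\sigma_t(v)=\sum_{w\sim v}\bigl(f_t(w)-f_t(v)\bigr). \tag{1}
$$

The *firing sequence* of $v$ is the infinite word $f_0(v)f_1(v)f_2(v)\cdots$. A game is *periodic* if $\sigma_T=\sigma_0$ for some $T\ge1$. Chips are conserved, so every game becomes periodic after finitely many steps.

**Theorem 1** (Jiang, Scully and Zhang [6, Theorem 6.2]). *In a periodic game, no firing sequence contains both $00$ and $11$.*

Equivalently, one period of a firing sequence, read cyclically, never contains both $00$ and $11$. In the language of [6], clumpy periodic firing patterns do not occur.

### Previous work

Bitar and Goles [1] showed that games on trees have period 1 or 2, and Dall'Asta [2] described the periodic games on cycles. For general graphs, the only proof of Theorem 1 that I know is that of Jiang, Scully and Zhang [6] (see also their extended abstract [8]). It has three parts:

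1. An estimate on the chips received by a vertex over a time interval. It rests on the bound $\sigma_t(v)<2d(v)$ for periodic games of period greater than 1.
2. An inequality for the "mischief" between two binary strings. It is verified by running the Bellman–Ford algorithm on a weighted digraph with 64 vertices and 256 edges.
3. A summation of both inequalities over firing patterns, their "sectors", vertices and neighbours, treating clumpy and nonclumpy neighbours separately.

The 2026 proofs of the middle-stair conjecture, by Jung [7] for complete bipartite graphs and by Wang and Lannan [9] in general, both use Theorem 1 without reproving it. The theorem is false for directed graphs [4].

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It uses only the rules of the game. In particular, it needs no computation, no upper bound on the chips at a vertex, and no comparison of the firing rates of different vertices.

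The colouring we use is the sector decomposition of [6], shifted by one time step. The new observation is that a chip crossing into the red colour class is always followed, one step later, by a chip crossing back along the same edge. This gives an explicit nonincreasing quantity, in the spirit of the energy arguments for symmetric threshold automata that originate with Goles and Olivos [3]. Section 5 shows how the observation replaces the computer check in [6].

The quantity is nonincreasing even before the game becomes periodic. This gives the following strengthening, which appears to be new. A *rise* is an occurrence of a word $00(10)^k11$, with $k\ge0$, in the firing sequence of some vertex. In other words, it is a $00$ for which the next pair of equal consecutive letters is $11$.

**Theorem 2.** *In any game, periodic or not, the total number of rises, over all vertices and all times, is at most $3|E|$.*

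## 2. Proof of Theorem 1

Say that a chip *crosses* from $v$ to a neighbour $w$ at time $t$ if $v$ fires and $w$ waits at time $t$. By (1), these crossings account for all changes in the chip counts, because the chips exchanged by two firing neighbours cancel.

Colour $v$ *red* at time $t$ if the first pair of equal consecutive letters in $f_t(v)f_{t+1}(v)f_{t+2}(v)\cdots$ is $11$. Colour it *blue* if that pair is $00$ or does not exist. Then:

> $(\ast)$ If $f_t(v)f_{t+1}(v)=11$, then $v$ is red at time $t$. If $f_t(v)f_{t+1}(v)=00$, then $v$ is blue at time $t$. Otherwise $v$ has the same colour at times $t$ and $t+1$.

Call $\sigma_t(v)-d(v)$ the *surplus* of $v$ at time $t$, and let $Q_t$ be the total surplus of the red vertices at time $t$. We pass from $Q_t$ to $Q_{t+1}$ by first moving the chips and then updating the colours.

**Moving the chips.** This adds $I_t-O_t$ to the total, where $I_t$ counts the crossings from blue to red at time $t$, and $O_t$ counts those from red to blue.

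Suppose a chip crosses from a blue vertex $v$ to a red vertex $w$ at time $t$. By $(\ast)$, the blue vertex $v$ cannot fire again at time $t+1$, and the red vertex $w$ cannot wait again. Hence, again by $(\ast)$, both keep their colours. So at time $t+1$ a chip crosses the same edge from red to blue. Therefore $I_t\le O_{t+1}$.

**Updating the colours.** By $(\ast)$, a vertex that turns from red to blue has $f_t(v)f_{t+1}(v)=11$. It fires at time $t+1$, so it takes away a surplus of at least $0$. A vertex that turns from blue to red has $f_t(v)f_{t+1}(v)=00$. It waits at time $t+1$, so it brings in a surplus of at most $-1$. Thus the total falls by at least $N_t$, the number of vertices that are blue at time $t$ and red at time $t+1$.

Together, the two steps give $Q_{t+1}\le Q_t+O_{t+1}-O_t-N_t$, that is,

$$
Q_{t+1}-O_{t+1}\ \le\ (Q_t-O_t)-N_t. \tag{2}
$$

In a periodic game the colours are periodic, so $Q_t-O_t$ is periodic. By (2) it is also nonincreasing. Hence it is constant, and $N_t=0$ for all $t$: no vertex ever turns from blue to red. But if a periodic firing sequence contained both $00$ and $11$, its vertex would be blue at some time and red at a later time. ∎

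## 3. Proof of Theorem 2

The derivation of (2) used neither periodicity nor any property of the colouring other than $(\ast)$ at time $t$.

Fix $n\ge1$. At time $n$, colour the firing vertices red and the waiting vertices blue. Use $(\ast)$ to define the colours at times $n-1,n-2,\dots,0$. Then (2) holds for $0\le t<n$, and summing gives

$$
\sum_{t=0}^{n-1}N_t\ \le\ Q_0-Q_n+O_n-O_0\ \le\ Q_0-Q_n+|E|.
$$

Let $S$ be the total surplus of all vertices, which does not depend on time. At time $0$ each blue vertex $v$ has surplus at least $-d(v)$, so $Q_0\le S+2|E|$. At time $n$ each blue vertex has negative surplus, so $Q_n\ge S$. Hence $\sum_{t<n}N_t\le3|E|$.

Suppose a rise of $v$ starts at time $t$ and ends by time $n$. By $(\ast)$, $v$ is blue at time $t$ and red at time $t+1$, so it is counted by $N_t$. At most one rise of $v$ starts at time $t$. Thus at most $3|E|$ rises end by time $n$, and $n$ was arbitrary. ∎

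## 4. Complements

### The full characterization

For completeness we prove the known converse of Theorem 1, using the construction on cycles due to Dall'Asta [2]. We also deduce Corollary 7.1 of [6].

**Corollary 3** ([2, 6]).

(a) *A periodic binary sequence is the firing sequence of a vertex in some periodic game if and only if it avoids $00$ or avoids $11$.*

(b) *In a periodic game on a connected graph, either no vertex fires twice in a row or no vertex waits twice in a row.*

*Proof.* (a) Necessity is Theorem 1. For sufficiency, extend the sequence periodically to $(p_t)_{t\in\mathbb Z}$, and let $n\ge3$ be a multiple of its period. Put $a=1$ if $p$ avoids $11$. Otherwise $p$ avoids $00$, and we put $a=2$. On the cycle with vertex set $\mathbb Z/n\mathbb Z$, define

$$
\sigma_t(i)=a+p_{t-i}-p_{t-i-1}\ \ge 0 .
$$

In both cases $\sigma_t(i)\ge2$ exactly when $p_{t-i}=1$, so $f_t(i)=p_{t-i}$. Both sides of (1) then equal $p_{t-i+1}-2p_{t-i}+p_{t-i-1}$. So $\sigma$ is a periodic game in which vertex $0$ has firing sequence $p$.

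(b) Let $u(v)$ be the number of times $v$ fires in one period. Summing (1) over a period gives $\sum_{w\sim v}(u(w)-u(v))=0$. So every neighbour of a vertex maximizing $u$ also maximizes $u$, and $u$ is constant. (This standard fact is [5, Proposition 2.5].)

By Theorem 1, a vertex that fires twice in a row never waits twice in a row, so it fires more than half the time. Likewise, a vertex that waits twice in a row fires less than half the time. Since $u$ is constant, the two kinds of vertex cannot both occur. ∎

### Theorem 2 is sharp up to the constant

Take a path with $m\ge2$ edges. Put $3m$ chips on one end vertex and none elsewhere.

A vertex with fewer than $2d(v)$ chips still has fewer than $2d(v)$ after the next step, whether it fires or waits. So the other $m$ vertices never hold more than $3m-2$ chips in total, and the chosen end vertex fires at every step. All vertices fire equally often in a period, so eventually every vertex fires at every step.

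Each of the other $m$ vertices waits at times $0$ and $1$, and therefore has a rise. This game has at least $|E|$ rises.

## 5. The mischief inequality without a computer

This section is not needed for the results above. It shows that the crossing argument also proves the computer-verified inequality of [6].

Let $p$ and $q$ be cyclic binary words of the same length. Regard them as the firing sequences of the two ends of an edge, and colour them as in Section 2. Put $s_i(p)=1$ if $p$ is red at time $i-1$, and $s_i(p)=-1$ if it is blue. These are the sector signs of [6]. Put $\delta_i(p)=1$ if $s_i(p)\ne s_{i+1}(p)$, and $\delta_i(p)=0$ otherwise. Theorem 5.1 of [6] states that the *mischief*

$$
M(p,q)=\sum_i\Bigl(s_i(p)(p_i-q_{i-1})+s_i(q)(q_i-p_{i-1})-\delta_i(p)-\delta_i(q)\Bigr)
$$

is nonnegative.

By $(\ast)$, we have $p_i=1$ when $s_i(p)>s_{i+1}(p)$, and $p_i=0$ when $s_i(p)<s_{i+1}(p)$. The two kinds of sign change occur equally often around the cycle, so

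$$
\sum_i\delta_i(p)=\sum_i\bigl(s_i(p)-s_{i+1}(p)\bigr)p_i=\sum_i s_i(p)(p_i-p_{i-1}).
$$

Substituting this and the same identity for $q$ gives

$$
M(p,q)=\sum_i\bigl(s_i(p)-s_i(q)\bigr)(p_{i-1}-q_{i-1}).
$$

The $i$th term is $2$ if there is a crossing from red to blue at time $i-1$. It is $-2$ if there is a crossing from blue to red, and $0$ otherwise. As shown in Section 2 using only $(\ast)$, every term $-2$ is immediately followed by a term $2$. Hence $M(p,q)\ge0$.
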